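\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the thermodynamic limit for the coupled system
in the Sherrington-Kirkpatrick model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two mixed $p$-spin systems whose configurations are required to
have overlap exactly $u_N$. Panchenko proved that their free energy converges
when $u_N\to u\in[-1,1]$, and that the limit satisfies an Aizenman-Sims-Starr
variational principle. We give short self-contained proofs of both results.
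Convergence follows from one Gaussian comparison between two systems that
differ both in size and in overlap. The variational principle is obtained
along every sequence $u_N\to u$.
\end{abstract}

\section{Introduction and main results.}

The purpose of this note is to simplify the proofs of the two theorems of
Panchenko \cite{P} on a pair of spin glasses with a prescribed overlap.
We begin by recalling the model.

On $\Sigma_N=\{-1,+1\}^N$, consider for $\ell=1,2$ the Hamiltonians
\begin{equation}
H_N^{\ell}(\sigma^{\ell})=\sum_{p\geq 1}\frac{a_p^{\ell}}{N^{(p-1)/2}}
\sum_{i_1,\ldots,i_p\leq N}g_{i_1,\ldots,i_p}\,
\sigma^{\ell}_{i_1}\cdots\sigma^{\ell}_{i_p},
\label{Ham}
\end{equation}
built from the same independent standard Gaussian variables
$g_{i_1,\ldots,i_p}$, where $\sum_p (a_p^{\ell})^2<\infty$. The functions
$$
\xi_{\ell,\ell'}(x)=\sum_{p\geq 1}a_p^{\ell}a_p^{\ell'}x^p
$$
are continuous on $[-1,1]$ and, as in \cite{P}, we assume that they are convex
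there. The overlap
$R(\sigma^1,\sigma^2)=N^{-1}\sum_{i\leq N}\sigma_i^1\sigma_i^2$ takes its
values in $\Lambda_N=\{1-2j/N: 0\leq j\leq N\}$. For $v\in\Lambda_N$, let
$$
S_N(v)=\bigl\{\sigma=(\sigma^1,\sigma^2)\in\Sigma_N^2:
R(\sigma^1,\sigma^2)=v\bigr\}.
$$
Fix $h_1,h_2\in\Reals$ and, for a pair $\sigma$, write
$$
H_N(\sigma)=H_N^1(\sigma^1)+H_N^2(\sigma^2),\qquad
h(\sigma)=\sum_{\ell\leq 2}h_{\ell}\sum_{i}\sigma_i^{\ell}.
$$
The free energy of the coupled system is
\begin{equation}
F_N(v)=\frac1N\,\e\log\sum_{\sigma\in S_N(v)}
\exp\bigl(H_N(\sigma)+h(\sigma)\bigr).
\label{FN}
\end{equation}
Throughout, we fix $u\in[-1,1]$ and call a sequence $(u_N)$ \emph{admissible}
if $u_N\in\Lambda_N$ and $u_N\to u$.

\begin{theorem}\label{Th1}
There is a number $\PP(u)$ such that $\lim_{N\to\infty}F_N(u_N)=\PP(u)$
for every admissible sequence $(u_N)$.
\end{theorem}

The proof in \cite{P} has three stages. First, the exact constraint is compared
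with a window of overlaps, by means of a projection that flips few spins and a
Gaussian maximal inequality. Next, the interpolation of Guerra and Toninelli
\cite{GT,GT2} shows that, for a special sequence $(u_N)$ and after a correction
of order $\sqrt N$, the free energy is superadditive over a restricted range
of sizes. Finally, a theorem of de Bruijn and Erd\H{o}s gives the limit.
Later work goes further by deeper methods. A Parisi formula for coupled even
models is proved in \cite{Pvec}. For vector spins without convexity, Ho
\cite{Ho} proves convergence of the free energy, and Chen, Ho and Issa
\cite{CHI} identify the limit through systems with a prescribed empirical
measure. These two papers rely on the Parisi equation and the Brascamp-Lieb
inequality.

Here the three stages are replaced by one comparison. We line up independent
copies of a system of size $m$ and overlap $v$, flip a few spins to land in
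$S_N(u_N)$, and compare the two Hamiltonians directly. Up to an error that
vanishes as $v\to u$, this gives $F_m(v)\leq\liminf_N F_N(u_N)$, and Theorem
\ref{Th1} is immediate. We need no windows, maximal inequality, special
sequence or superadditivity theorem, and the endpoints $u=\pm1$ require no
separate treatment.

The ingredients have earlier sources. Comparison with many copies of one block
is the idea behind Fekete's lemma, and blocks with a common constraint appear
in \cite{GT2}, following Talagrand, and in \cite{Ho}. Flipping spins and
counting preimages comes from Lemma 1 of \cite{P}. The effect of such flips is
estimated by interpolation in Section 3 of \cite{Potts}, as a step separate
from superadditivity; see also Section 2 of \cite{CHI}. Our simplification is
to make the flips part of the block comparison, so that the intermediate
results are never needed. The only tool is the following standard inequality
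(compare Section 4 of \cite{G}).

\begin{proposition}\label{Prop1}
Let $X$ and $Y$ be centered Gaussian processes with bounded variances on a
countable set $T$. Let $c_t\geq 0$ be weights, possibly random but independent
of $X$ and $Y$, with $\e|\log\sum_t c_t|<\infty$. Put
$$
\Phi(X)=\e\log\sum_{t\in T}c_t\exp X_t,\qquad
\Delta(s,t)=\e X_sX_t-\e Y_sY_t.
$$
If $\Delta(s,t)\leq a$ and $\Delta(t,t)\geq -a$ for all $s,t\in T$, then
$\Phi(Y)\leq\Phi(X)+a$.
\end{proposition}
{\bf Proof.}
By conditioning, we may assume that the weights are nonrandom, and by monotone
convergence that $T$ is finite. Take $X$ and $Y$ independent. For
$0<\lambda<1$, Gaussian integration by parts gives
$$
\frac{d}{d\lambda}\Phi\bigl(\sqrt{\lambda}X+\sqrt{1-\lambda}\,Y\bigr)
=\frac12\,\e\bigl\langle\Delta(s,s)-\Delta(s,t)\bigr\rangle\geq -a,
$$
where $\langle\cdot\rangle$ averages over two independent samples $s,t$ from
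the Gibbs measure of the interpolated process.
\qed

The second theorem describes $\PP(u)$ in the manner of Aizenman, Sims and
Starr \cite{ASS}. Its statement involves $\xi_{\ell,\ell}'(1)$, so for this
theorem we need $\sum_p p\,(a_p^{\ell})^2<\infty$. This is part of the
smoothness used in \cite{P}, and it makes every $\xi_{\ell,\ell'}$
continuously differentiable on $[-1,1]$. Let
$\theta_{\ell,\ell'}(x)=x\xi_{\ell,\ell'}'(x)-\xi_{\ell,\ell'}(x)$.
For $\delta>0$, a \emph{random overlap structure} $\Omega_\delta$ consists of

(1) a countable index set $\A$;

(2) matrices
$q_{\alpha,\beta}=(q_{\alpha,\beta}^{\ell,\ell'})_{\ell,\ell'\leq2}$,
$\alpha,\beta\in\A$, with entries in $[-1,1]$, such that
$q_{\alpha,\alpha}^{\ell,\ell}=1$ and $|q_{\alpha,\alpha}^{1,2}-u|\leq\delta$;

(3) random weights $w_\alpha\geq0$ that add up to one;

(4) centered Gaussian families $(z^\ell(\alpha))$ and $(y^\ell(\alpha))$ with
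\begin{equation}
\e z^{\ell}(\alpha)z^{\ell'}(\beta)
=\xi_{\ell,\ell'}'(q_{\alpha,\beta}^{\ell,\ell'}),\qquad
\e y^{\ell}(\alpha)y^{\ell'}(\beta)
=\theta_{\ell,\ell'}(q_{\alpha,\beta}^{\ell,\ell'}).
\label{rost}
\end{equation}
Let $z_1,z_2,\ldots$ be copies of $z$. The families $w,y,z_1,z_2,\ldots$ are
independent of one another and of the Hamiltonians. With the abbreviations
$$
Z(\alpha,\tau)=\sum_{\ell\leq2}\sum_{i\leq N}\tau_i^\ell z_i^\ell(\alpha),
\qquad y(\alpha)=y^1(\alpha)+y^2(\alpha),
$$
define, for $v\in\Lambda_N$,
\begin{align}
G_N(v,\Omega_\delta)
={}&\frac1N\,\e\log\sum_{\alpha\in\A}w_\alpha\sum_{\tau\in S_N(v)}
\exp\bigl(Z(\alpha,\tau)+h(\tau)\bigr)\nonumber\\
&-\frac1N\,\e\log\sum_{\alpha\in\A}w_\alpha\exp\bigl(\sqrt N y(\alpha)\bigr).
\label{GN}
\end{align}

\begin{theorem}\label{Th2}
For every admissible sequence $(u_N)$,
$$
\PP(u)=\lim_{N\to\infty}\lim_{\delta\to0}\inf_{\Omega_\delta}
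G_N(u_N,\Omega_\delta).
$$
\end{theorem}

In \cite{P} this is stated for one suitably chosen sequence. Our proof follows
the scheme of \cite{ASS} and \cite{P}, and the upper bound is the same as
there. In the lower bound we keep the overlap fixed while the size grows,
which removes the need to select a sequence. One Taylor expansion of the
covariance then replaces the decomposition of the Hamiltonian.

\section{Proof of Theorem \ref{Th1}.}

For two pairs $\sigma,\bar\sigma$ of the same length, let
$Q(\sigma,\bar\sigma)$ be the $2\times2$ matrix with entries
$R(\sigma^\ell,\bar\sigma^{\ell'})$. On matrices with entries in $[-1,1]$,
the function $\xi(Q)=\sum_{\ell,\ell'}\xi_{\ell,\ell'}(Q^{\ell,\ell'})$ is
continuous and convex, and
\begin{equation}
\e H_N(\sigma)H_N(\bar\sigma)=N\xi\bigl(Q(\sigma,\bar\sigma)\bigr).
\label{cov}
\end{equation}
Write $\|Q\|$ for the largest absolute value of an entry and
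$|h|=|h_1|+|h_2|$. For $0<\eps\leq1$, set
$$
\omega(\eps)=\max_{\|Q-Q'\|\leq2\eps}|\xi(Q)-\xi(Q')|,\qquad
\eta(\eps)=\omega(\eps)+\eps|h|+\eps\log\frac{e}{\eps}.
$$
Then $\eta(\eps)\to0$ as $\eps\to0$. We first describe the flips.

\begin{lemma}\label{Lemma1}
Let $n\leq N$, $v\in\Lambda_n$ and $v'\in\Lambda_N$ satisfy
$|v-v'|+3(N-n)/N\leq\eps$. There is a map $\pi:S_n(v)\to S_N(v')$ under which
each point has at most $(e/\eps)^{\eps N}$ preimages, and such that
\begin{equation}
\|Q(\pi\sigma,\pi\bar\sigma)-Q(\sigma,\bar\sigma)\|\leq2\eps,\qquad
|h(\pi\sigma)-h(\sigma)|\leq\eps|h|N.
\label{pi}
\end{equation}
\end{lemma}
{\bf Proof.}
Append to $\sigma$ another $r=N-n$ sites at which both spins are $+1$. The two
configurations now disagree at $n(1-v)/2$ sites, and we want them to disagree
at $N(1-v')/2$ sites. We achieve this by flipping, according to any fixed
rule, exactly
$$
d=\tfrac12|N(1-v')-n(1-v)|\leq\tfrac12N|v-v'|+r
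$$
spins of the second configuration. Note that $r+2d\leq\eps N$. Each overlap
changes by at most $(2r+4d)/N$ and the field by at most $(r+2d)|h|$, which
gives (\ref{pi}). A preimage is determined by the set of flipped sites, and
$\binom Nd\leq\eps^{-d}(1+\eps)^N\leq(e/\eps)^{\eps N}$.
\qed

\begin{lemma}\label{Lemma2}
If $(u_N)$ is admissible, $m\geq1$, $v\in\Lambda_m$ and $|v-u|<\eps$, then
$$
F_m(v)\leq\liminf_{N\to\infty}F_N(u_N)+\eta(\eps).
$$
\end{lemma}
{\bf Proof.}
Let $k=\lfloor N/m\rfloor$ and $n=km$. For large $N$, Lemma \ref{Lemma1}
provides a map $\pi:S_n(v)\to S_N(u_N)$. Let $T=S_m(v)^k\subseteq S_n(v)$ be
the set of pairs $\sigma$ whose $k$ consecutive blocks
$\sigma_{(1)},\ldots,\sigma_{(k)}$ all have overlap $v$. On $T$, take the
weights $c_\sigma=\exp h(\sigma)$ and the processes
$$
X_\sigma=H_N(\pi\sigma),\qquad Y_\sigma=\sum_{j\leq k}H_{m,j}(\sigma_{(j)}),
$$
where the $H_{m,j}$ are independent copies of $H_m$. The matrix
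$Q=Q(\sigma,\bar\sigma)$ is the average of the matrices
$Q_j=Q(\sigma_{(j)},\bar\sigma_{(j)})$, so by convexity
$$
\e Y_\sigma Y_{\bar\sigma}=m\sum_{j\leq k}\xi(Q_j)\geq n\xi(Q).
$$
Equality holds when $\sigma=\bar\sigma$, since every $Q_j$ is then
$\bigl(\begin{smallmatrix}1&v\\v&1\end{smallmatrix}\bigr)$.
By (\ref{cov}) and (\ref{pi}),
$$
|\e X_\sigma X_{\bar\sigma}-n\xi(Q)|\leq a:=N\omega(\eps)+m\max|\xi|.
$$
Hence Proposition \ref{Prop1} gives $\Phi(Y)\leq\Phi(X)+a$. The sum defining
$\Phi(Y)$ factorizes over the blocks, so $\Phi(Y)=nF_m(v)$. In $\Phi(X)$ we
replace $h(\sigma)$ by $h(\pi\sigma)$ and group the terms by the value of
$\pi\sigma$. By Lemma \ref{Lemma1},
$$
\Phi(X)\leq NF_N(u_N)+\eps|h|N+\eps N\log\frac e\eps.
$$
Altogether, $nF_m(v)\leq NF_N(u_N)+N\eta(\eps)+m\max|\xi|$. Divide by $N$ and
let $N\to\infty$.
\qed

Now let $(u_N)$ and $(v_m)$ be any two admissible sequences. We apply Lemma
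\ref{Lemma2} with $v=v_m$, let $m\to\infty$ and then let $\eps\to0$, to get
$$
\limsup_{m\to\infty}F_m(v_m)\leq\liminf_{N\to\infty}F_N(u_N).
$$
Taking the two sequences equal shows that the limit exists, and exchanging
them shows that it is the same for both. It is finite because, by Jensen's
inequality, $-|h|\leq F_N(v)\leq2\log2+|h|+\frac12\max|\xi|$. This proves
Theorem \ref{Th1}.

\section{Proof of Theorem \ref{Th2}.}

Let $P\cdot Q$ denote the entrywise scalar product of matrices, and put
$\theta(Q)=Q\cdot\nabla\xi(Q)-\xi(Q)$. By (\ref{rost}),
\begin{equation}
\e Z(\alpha,\tau)Z(\beta,\bar\tau)
=N\,Q(\tau,\bar\tau)\cdot\nabla\xi(q_{\alpha,\beta}),\qquad
\e y(\alpha)y(\beta)=\theta(q_{\alpha,\beta}).
\label{covZ}
\end{equation}
We start with the upper bound. Let $L=4\max|\xi_{1,2}'|$.

\begin{lemma}\label{Lemma3}
For every $v\in\Lambda_N$ and every $\Omega_\delta$,
$$
F_N(v)\leq G_N(v,\Omega_\delta)+L(|v-u|+\delta).
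$$
\end{lemma}
{\bf Proof.}
On $\A\times S_N(v)$, take the weights $w_\alpha\exp h(\tau)$ and the processes
$X=Z(\alpha,\tau)$ and $Y=H_N(\tau)+\sqrt Ny(\alpha)$. Then
$\Phi(X)-\Phi(Y)=N(G_N(v,\Omega_\delta)-F_N(v))$. With $P=Q(\tau,\bar\tau)$
and $q=q_{\alpha,\beta}$, convexity gives
$$
\Delta=-N\bigl(\xi(P)-P\cdot\nabla\xi(q)+\theta(q)\bigr)\leq0.
$$
When $(\alpha,\tau)=(\beta,\bar\tau)$, the terms with $\ell=\ell'$ vanish,
and the other two are equal by the symmetry of the covariances (\ref{rost}).
Writing $x=q_{\alpha,\alpha}^{1,2}$, in this case we have
$$
\Delta=-2N\bigl(\xi_{1,2}(v)-\xi_{1,2}(x)-(v-x)\xi_{1,2}'(x)\bigr)
\geq-NL(|v-u|+\delta).
$$
It remains to apply Proposition \ref{Prop1}.
\qed

For the lower bound, let $\gamma(\eps)$ be the largest value taken by
$|\theta(Q)-\theta(Q')|$ or $|P\cdot(\nabla\xi(Q)-\nabla\xi(Q'))|$ on matrices
$P,Q,Q'$ with entries in $[-1,1]$ and $\|Q-Q'\|\leq2\eps$. By uniform
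continuity, $\gamma(\eps)\to0$ as $\eps\to0$.

\begin{lemma}\label{Lemma4}
If $v\in\Lambda_N$ and $|v-u|<\eps$, then for every $\delta>0$,
$$
\inf_{\Omega_\delta}G_N(v,\Omega_\delta)\leq\PP(u)+\eta(\eps)+2\gamma(\eps).
$$
\end{lemma}
{\bf Proof.}
Keep $N$ fixed and let $M\to\infty$ through the multiples of $N$, so that
$v\in\Lambda_M$. By Lemma \ref{Lemma2}, the numbers $b_M=MF_M(v)$ satisfy
$b_M\leq M(\PP(u)+\eta(\eps))$. Their increments must therefore satisfy
\begin{equation}
\liminf_{M\to\infty}\,(b_{M+N}-b_M)\leq N\bigl(\PP(u)+\eta(\eps)\bigr).
\label{incr}
\end{equation}

We build a structure $\Omega_\delta$ on $\A=S_M(v)$. Let $H'(\alpha)$ be an
independent copy of $H_{M+N}$, evaluated at $\alpha$ with the last $N$
coordinates of both configurations set to zero. Take $w_\alpha$ proportional
to $\exp(H'(\alpha)+h(\alpha))$. For large $M$, choose $v'\in\Lambda_M$ with
$|v'-u|\leq\delta$ and $|v'-v|\leq\eps$. Let $\pi:S_M(v)\to S_M(v')$ be the map
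of Lemma \ref{Lemma1}, and put $q_{\alpha,\beta}=Q(\pi\alpha,\pi\beta)$. Then
condition (2) holds, and
\begin{equation}
\|q_{\alpha,\beta}-Q(\alpha,\beta)\|\leq2\eps.
\label{qQ}
\end{equation}
To satisfy (4), let $x_\alpha^\ell=(\pi\alpha)^\ell/\sqrt M$ and set
$$
z^\ell(\alpha)=\sum_{p\geq1}\sqrt p\,a_p^\ell\,
g'_{p-1}\cdot(x_\alpha^\ell)^{\otimes(p-1)},\qquad
y^\ell(\alpha)=\sum_{p\geq1}\sqrt{p-1}\,a_p^\ell\,
g''_{p}\cdot(x_\alpha^\ell)^{\otimes p},
$$
where $g'_p$ and $g''_p$ are new independent standard Gaussian vectors in
$(\Reals^M)^{\otimes p}$. The normalization of the weights cancels in
(\ref{GN}), so $NG_N(v,\Omega_\delta)=\mathrm{I}-\mathrm{II}$, where
\begin{align*}
\mathrm{I}&=\e\log\sum_{\alpha\in S_M(v)}\sum_{\tau\in S_N(v)}
\exp\bigl(H'(\alpha)+Z(\alpha,\tau)+h(\alpha)+h(\tau)\bigr),\\
\mathrm{II}&=\e\log\sum_{\alpha\in S_M(v)}
\exp\bigl(H'(\alpha)+\sqrt Ny(\alpha)+h(\alpha)\bigr).
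\end{align*}

Since $\nabla\xi$ is uniformly continuous, Taylor's formula at $Q$ gives,
uniformly in $P$ and $Q$,
\begin{equation}
(M+N)\,\xi\Bigl(\frac{MQ+NP}{M+N}\Bigr)
=M\xi(Q)-N\theta(Q)+NP\cdot\nabla\xi(Q)+o(1).
\label{Taylor}
\end{equation}
Take $Q=Q(\alpha,\beta)$. The left side is the covariance of
$H_{M+N}(\alpha,\tau)$ when $P=Q(\tau,\bar\tau)$, and it is the covariance of
$H'(\alpha)$ when $P=0$. Together with (\ref{covZ}) and (\ref{qQ}), this shows
that the covariances of
$$
H'(\alpha)+Z(\alpha,\tau)\quad\mbox{and}\quad H_{M+N}(\alpha,\tau)
$$
differ by at most $N\gamma(\eps)+o(1)$, and so do the covariances of
$$
H'(\alpha)+\sqrt Ny(\alpha)\quad\mbox{and}\quad H_M(\alpha).
$$
Proposition \ref{Prop1} and the inclusion
$S_M(v)\times S_N(v)\subseteq S_{M+N}(v)$ now yield
$$
\mathrm{I}\leq b_{M+N}+N\gamma(\eps)+o(1),\qquad
\mathrm{II}\geq b_M-N\gamma(\eps)-o(1).
$$
Subtracting and using (\ref{incr}) proves the lemma.
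\qed

The infimum over $\Omega_\delta$ is monotone in $\delta$, so it has a limit as
$\delta\to0$. For an admissible sequence $(u_N)$ and all large $N$, Lemmas
\ref{Lemma3} and \ref{Lemma4} give
$$
F_N(u_N)-L|u_N-u|
\leq\lim_{\delta\to0}\inf_{\Omega_\delta}G_N(u_N,\Omega_\delta)
\leq\PP(u)+\eta(\eps)+2\gamma(\eps).
$$
Letting $N\to\infty$ and then $\eps\to0$ proves Theorem \ref{Th2}.

We close with a by-product of the argument. Letting $m\to\infty$ and $v\to u'$
in Lemma \ref{Lemma2}, and then exchanging $u$ and $u'$, we obtain
$|\PP(u)-\PP(u')|\leq\eta(\eps)$ whenever $|u-u'|<\eps$. Thus $\PP$ is
continuous on $[-1,1]$, and this, like Theorem \ref{Th1}, requires no
differentiability of the functions $\xi_{\ell,\ell'}$.

\end{document}
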